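\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\LR}{\operatorname{LR}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}

\begin{document}

\title[Singular values of matrix powers]
{Singular values of matrix powers\\ and Horn inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 15A42. Secondary 05E05, 15A18, 53D20, 55M20.}

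\begin{abstract}
We determine all relations between the singular values of a complex
matrix $A$ and those of its power~$A^k$. They are exactly the relations
that hold for a product of $k$ unrelated matrices, each with the singular
values of~$A$. For invertible matrices they are therefore given by
Horn inequalities. As applications, we obtain a reciprocity
for the Schur functions that occur in a power of a Schur function, and
show that a triangular Toeplitz matrix can have arbitrary singular values.
The proof uses the Lefschetz number of a shift map on a space of polygons.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a complex $n$ by $n$ matrix with singular values
$s_1\ge\cdots\ge s_n$, and let $t_1\ge\cdots\ge t_n$ be the singular
values of~$A^k$. Which pairs of lists arise in this way? Necessary
conditions go back to Fan~\cite{Fan} and Horn~\cite{H1}
(see \cite[Section~3.3]{HJ}):
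\begin{equation}
\label{eq:classical}
t_1\cdots t_r\le (s_1\cdots s_r)^k\quad\text{for $r<n$},
\qquad t_1\cdots t_n=(s_1\cdots s_n)^k .
\end{equation}
As $k\to\infty$, the numbers $t_i^{1/k}$ tend to the moduli of the
eigenvalues of~$A$~\cite{Y}, and in this limit the question is answered
by the Weyl--Horn theorem~\cite{H2}. For a fixed~$k$, the conditions
\eqref{eq:classical} are in general not sufficient.

The corresponding problem for a product $A_1\cdots A_k$ of invertible
matrices was solved by Klyachko~\cite{Kl1,Kl2}; see also
\cite{AMW,BCDL,Fu,KT}. Applied to $k$ equal factors, his solution gives
the further necessary conditions
\begin{equation}
\label{eq:mult-horn}
\prod_{i\in K}t_i\ \le\ \prod_{i\in I_1}s_i\ \cdots\prod_{i\in I_k}s_i\,,
\end{equation}
one for each tuple $(I_1,\dots,I_k;K)$ described in
Definition~\ref{def:lr}. It does not say whether they are sufficient,
since the factors it produces have nothing in common but their singular
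values. We know of no earlier treatment of sufficiency for $k\ge3$.

We prove that these conditions are sufficient for all $n$ and~$k$.
\emph{Any list of singular values attained by a product of $k$ matrices
with singular values $s_1,\dots,s_n$ is attained by the $k$th power of one
such matrix.} In particular, \eqref{eq:classical} is the complete answer
for invertible matrices when $k\ge n$, and only then.

The matrix $A$ comes from a fixed point of a map that moves the first
factor of a product to the end. Besides the solution of Horn's problem, the
argument uses the topological and holomorphic Lefschetz theorems and
Kirwan's results on symplectic quotients~\cite{Ki}. A second form of the
answer, in terms of a single Hermitian matrix with prescribed zeros, uses
a theorem of Fomin, Fulton, Li, and Poon~\cite{FFLP}.

\section{Inequalities for the singular values of a power}

Throughout, $n\ge2$ and $k\ge2$, and matrices are complex unless stated
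otherwise. Eigenvalues of Hermitian matrices and singular values are
listed in weakly decreasing order. For a list $a=(a_1\ge\cdots\ge a_n)$ of
real numbers, $\OO_a$ is the set of Hermitian matrices with
eigenvalues~$a$. We write $a_I=\sum_{i\in I}a_i$ and
$|a|=a_1+\cdots+a_n$. The Schur function of a partition $\lambda$ is
denoted~$S_\lambda$.

\begin{definition}
\label{def:lr}
To a set $I=\{i_1<\cdots<i_r\}$ attach the partition
$\lambda(I)=(i_r-r,\dots,i_1-1)$. Let $\LR_r^n(k)$ be the set of tuples
$(I_1,\dots,I_k;K)$ of $r$-element subsets of $\{1,\dots,n\}$ for which
$S_{\lambda(K)}$ occurs in $S_{\lambda(I_1)}\cdots S_{\lambda(I_k)}$.
\end{definition}

\subsection{Main result}

\begin{theorem}
\label{th:main}
Let $s=(s_1\ge\cdots\ge s_n)$ and $t=(t_1\ge\cdots\ge t_n)$ be lists of
nonnegative numbers. These two conditions are equivalent:
\begin{itemize}
\item[(a)] Some $n$ by $n$ matrix $A$ has singular values~$s$, while $A^k$
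has singular values~$t$.
\item[(b)] Some $n$ by $n$ matrices $A_1,\dots,A_k$ all have singular
values~$s$, while $A_1\cdots A_k$ has singular values~$t$.
\end{itemize}
If $s_n,t_n>0$, put $a_i=\log s_i$ and $c_i=\log t_i$. Then
\textnormal{(a)} and \textnormal{(b)} are also equivalent to each of the
following:
\begin{itemize}
\item[(c)] We have $|c|=k|a|$, and $c_K\le a_{I_1}+\cdots+a_{I_k}$ whenever
$0<r<n$ and $(I_1,\dots,I_k;K)\in\LR_r^n(k)$.
\item[(d)] There are a matrix $X\in\OO_a$ and a unitary matrix $U$ with
$U^k=I$ such that
\[
X+UXU^{-1}+\cdots+U^{k-1}XU^{-(k-1)}\in\OO_c\,.
\]
\item[(e)] There is a matrix $H=(h_{ij})\in\OO_{ka}$ such that
$h_{ii}=c_i$ for all~$i$, and $h_{ij}=0$ whenever $i\ne j$ and
$i\equiv j\pmod k$.
\end{itemize}
\end{theorem}

The equivalence of (b) and (c) is known; see Theorem~\ref{th:known}. The
main assertion is that they imply~(a).

\begin{corollary}
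\label{cor:large-k}
If $k\ge n$ and $s_n,t_n>0$, then \textnormal{(a)} holds if and only if
\eqref{eq:classical} does.
\end{corollary}

\begin{proof}
For $k\ge n$, condition (e) prescribes only the diagonal of~$H$. By the
Schur--Horn theorem~\cite{H3}, it holds exactly when $c$ is majorized
by~$ka$.
\end{proof}

\subsection{Earlier results, examples, and an application}

We need the solution of Horn's problem in the following form. Part~(1) is
due to Klyachko~\cite{Kl1}, and part~(2) to Klyachko and
Knutson--Tao~\cite{KT}; see~\cite{Fu} for both. Part~(3) is proved in
\cite{Kl2} and~\cite{AMW}.

\begin{theorem}
\label{th:known}
Let $a^{(1)},\dots,a^{(k)}$ and $c$ be weakly decreasing lists of $n$ real
numbers. Each of the following is equivalent to the existence of
matrices $X_j\in\OO_{a^{(j)}}$ with $X_1+\cdots+X_k\in\OO_c$.
\begin{enumerate}
\item We have $|c|=\sum_j|a^{(j)}|$, and $c_K\le\sum_j a^{(j)}_{I_j}$
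whenever $0<r<n$ and $(I_1,\dots,I_k;K)\in\LR_r^n(k)$.
\item \textnormal{(If all the lists are partitions.)} The function $S_c$
occurs in $S_{a^{(1)}}\cdots S_{a^{(k)}}$.
\item There are matrices $A_j$ with singular values $\exp a^{(j)}$ whose
product has singular values $\exp c$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $D=\diag(s_1,\dots,s_n)$. The lists $t$ in (b) are the singular values
of the matrices
\[
D\,U_1\,D\,U_2\cdots U_{k-1}\,D
\]
with $U_1,\dots,U_{k-1}$ unitary, and those in (a) are obtained by taking
$U_1=\cdots=U_{k-1}$. Thus (a)$\Leftrightarrow$(b) is immediate for $k=2$.
For $k\ge3$, it says that one unitary parameter suffices in place of $k-1$.
\end{remark}

\begin{example}
Let $s=(\sigma,1,\dots,1)$ with $\sigma>1$. A matrix in $\OO_{ka}$ has the
form~$vv^*$, so (e) asks that $c_i=|v_i|^2$ for a vector $v$ with at most
one nonzero coordinate in each residue class modulo~$k$. Hence the
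possible singular values of $A^k$ are described by
\[
t_n\ge1,\qquad t_i=1\ \text{ for $i>k$},\qquad t_1\cdots t_n=\sigma^k .
\]
When $k<n$, the list $t_1=\cdots=t_n=\sigma^{k/n}$ satisfies
\eqref{eq:classical} but does not occur. So the bound $k\ge n$ in
Corollary~\ref{cor:large-k} is sharp.
\end{example}

\begin{example}
Invariant factors of products of matrices over a discrete valuation ring
are governed by the same inequalities as singular values of
products~\cite{Fu}. For powers the analogy breaks down. Let $\pi$ be a
uniformizer, and let $A$ be a $2$ by $2$ matrix with invariant factors
$(1,\pi)$. If $\tr A$ is a unit, then $A$ is not nilpotent modulo~$\pi$,
and $A^4$ has invariant factors $(1,\pi^4)$. Otherwise $\pi$ divides~$A^2$,
by the Cayley--Hamilton theorem, and $A^4$ has invariant factors
$(\pi^2,\pi^2)$. The pair $(\pi,\pi^3)$ occurs for a product of four such
matrices, but not for a fourth power.
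\end{example}

\begin{corollary}
\label{cor:toeplitz}
Every list $t_1\ge\cdots\ge t_n\ge0$ is the list of singular values of a
lower triangular $n$ by $n$ Toeplitz matrix.
\end{corollary}

\begin{proof}
By scaling and compactness, we may assume that $t_1\le1$ and $t_n>0$. Put
$\delta=(t_1\cdots t_n)^{1/n}$. Corollary~\ref{cor:large-k}, with $k=n$,
gives a matrix $A$ with singular values $(1,\dots,1,\delta)$ such that
$A^n$ has singular values~$t$. The singular value decomposition shows that
$A$ can be bordered to a unitary matrix
$\left[\begin{smallmatrix}A&b\\ v^*&d\end{smallmatrix}\right]$ of size
$n+1$. The recursion
\[
x_{j+1}=Ax_j+bu_j,\qquad y_j=v^*x_j+du_j\qquad(0\le j<n)
\]
defines a unitary map
$(x_0,u_0,\dots,u_{n-1})\mapsto(x_n,y_0,\dots,y_{n-1})$ of~$\CC^{2n}$. Its
matrix has the form
$\left[\begin{smallmatrix}A^n&B\\ *&T\end{smallmatrix}\right]$, where $T$ is
the lower triangular Toeplitz matrix with first column
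$(d,v^*b,v^*Ab,\dots,v^*A^{n-2}b)$. Since $A^n(A^n)^*=I-BB^*$ and
$T^*T=I-B^*B$, the matrix $T$ has singular values~$t$.
\end{proof}

Our proof of Theorem~\ref{th:main} uses complex scalars in an essential
way, and we do not know the answer to the following question.

\begin{problem}
Can the matrix $A$ in (a) always be chosen real?
\end{problem}

The additive analogue asks for a real symmetric $X$ and a real
orthogonal~$U$ in~(d), without the requirement $U^k=I$. For $X=vv^*$ and
$k=n$, the Gram matrix of $v,Uv,\dots,U^{n-1}v$ is Toeplitz. So this
analogue already contains Landau's theorem~\cite{La} that a real symmetric
Toeplitz matrix can have arbitrary real eigenvalues.

\subsection{Proof of Theorem~\ref{th:main}, assuming
Propositions~\ref{pr:generic} and~\ref{pr:d-e}}

Let $\mathcal C$ be the set of pairs $(a,c)$ of weakly decreasing lists that
satisfy~(c). It is a convex polyhedral cone in the hyperplane $|c|=k|a|$.

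\begin{definition}
\label{def:generic}
A pair $(a,c)\in\mathcal C$ is \emph{generic} if $a$ and $c$ are strictly
decreasing lists of rational numbers, and
$c_K\ne a_{I_1}+\cdots+a_{I_k}$ for all $0<r<n$ and \emph{all} $r$-element
subsets $I_1,\dots,I_k,K$ of $\{1,\dots,n\}$.
\end{definition}

\begin{lemma}
\label{lem:dense}
The generic pairs are dense in~$\mathcal C$.
\end{lemma}

\begin{proof}
Let $a$ be strictly decreasing, and let $a'$ be obtained from $a$ by
exchanging two adjacent entries. The list $(k-1)a+a'$ is weakly
decreasing. Adding diagonal matrices and using Theorem~\ref{th:known}, we
see that $\mathcal C$ contains $(a,ka)$ and $(a,(k-1)a+a')$. Such pairs
span the hyperplane $|c|=k|a|$, so $\mathcal C$ is the closure of its
interior in that hyperplane. Definition~\ref{def:generic} removes from the
rational points of $\mathcal C$ only those on finitely many proper linear
subspaces of the hyperplane.
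\end{proof}

\begin{proposition}
\label{pr:generic}
Conditions \textnormal{(a)} and \textnormal{(d)} hold for every generic pair
$(a,c)$.
\end{proposition}

Granting this, we prove the theorem. Suppose first that $s_n,t_n>0$. The
implication (a)$\Rightarrow$(b) is clear, while (b)$\Rightarrow$(c) and
(d)$\Rightarrow$(c) follow from Theorem~\ref{th:known}. By compactness,
each of (a) and (d) defines a closed set of pairs $(a,c)$. Hence
Lemma~\ref{lem:dense} and Proposition~\ref{pr:generic} show that (c)
implies both (a) and~(d). The equivalence of (d) and (e) is
Proposition~\ref{pr:d-e} below.

It remains to prove (b)$\Rightarrow$(a) when zeros are allowed. Write
$A_j=U_jDV_j$ with $U_j,V_j$ unitary and $D=\diag(s_1,\dots,s_n)$. For
$\varepsilon>0$, apply the case already proved to the invertible matrices
$U_j(D+\varepsilon I)V_j$. This gives a matrix $A(\varepsilon)$ of norm
$s_1+\varepsilon$, and any limit point of $A(\varepsilon)$ as
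$\varepsilon\to0$ satisfies~(a). \qed

\subsection{Plan of the remaining sections}

Section~\ref{sec:residue} proves that (d) and (e) are equivalent, and
draws a consequence for Schur functions. Section~\ref{sec:shift} reduces
Proposition~\ref{pr:generic} to the positivity of a Lefschetz number,
which is established in Section~\ref{sec:lefschetz}. The last two sections
do not depend on Section~\ref{sec:residue}.

\section{Splitting a spectrum by residue classes}
\label{sec:residue}

We use the following result.

\begin{proposition}[{\cite[Proposition~2.9]{FFLP}}]
\label{pr:fflp}
Let $B_1,\dots,B_k$ be Hermitian $n$ by $n$ matrices, and let
$\gamma_1\ge\cdots\ge\gamma_{kn}$ be the eigenvalues of
$B_1\oplus\cdots\oplus B_k$. Then $B_1+\cdots+B_k=B_1'+\cdots+B_k'$ for some
Hermitian matrices $B_j'$ with eigenvalues
$\gamma_j,\gamma_{j+k},\dots,\gamma_{j+(n-1)k}$.
\end{proposition}

We pass between diagonal blocks and sums by the familiar device of
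comparing $W^*W$ with $WW^*$, as in~\cite{LP}.

\begin{proposition}
\label{pr:d-e}
Conditions \textnormal{(d)} and \textnormal{(e)} are equivalent. If
$a_n,c_n\ge0$, they are also equivalent to
\begin{itemize}
\item[(f)] There are Hermitian $n$ by $n$ matrices $B_1',\dots,B_k'$ with
sum in $\OO_{ka}$ such that $B_j'$ has eigenvalues
$c_j,c_{j+k},c_{j+2k},\dots$, where $c_i=0$ for $i>n$.
\end{itemize}
\end{proposition}

\begin{proof}
Adding a constant $x$ to each $a_i$ and $kx$ to each $c_i$ affects neither
(d) nor~(e). So we may assume $a_n,c_n\ge0$.

(e)$\Rightarrow$(d): Let $\omega=e^{2\pi\sqrt{-1}/k}$,
$U=\diag(\omega,\omega^2,\dots,\omega^n)$, and $X=H/k$. The $(i,j)$ entry of
$\sum_{m=0}^{k-1}U^mXU^{-m}$ is $h_{ij}$ if $i\equiv j\pmod k$, and $0$
otherwise. So this sum is $\diag(c_1,\dots,c_n)$.

(d)$\Rightarrow$(f): Write matrices in block form with respect to the $k$
eigenspaces of~$U$, some of which may be zero. The sum in (d) is then the
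block diagonal part of~$kX$. Factor $kX=W^*W$ with $W$ square, and split
$W=[W_1\ \cdots\ W_k]$ into the corresponding groups of columns. The
matrices $W_j^*W_j$ together have eigenvalues~$c$. Hence the $n$ by $n$
matrices $B_j=W_jW_j^*$ together have eigenvalues $c$ followed by $(k-1)n$
zeros. Their sum $WW^*$ lies in~$\OO_{ka}$. Now apply
Proposition~\ref{pr:fflp}.

(f)$\Rightarrow$(e): By the spectral theorem,
$B_j'=\sum_i w_iw_i^*$, where $i$ runs over the indices in $\{1,\dots,n\}$
congruent to $j$ modulo~$k$, and these vectors $w_i$ are mutually
orthogonal with $\|w_i\|^2=c_i$. The Gram matrix $H$ of $w_1,\dots,w_n$ has
the required entries. Its eigenvalues are those of
$\sum_{i=1}^n w_iw_i^*=\sum_jB_j'$.
\end{proof}

\begin{corollary}
\label{cor:schur}
Let $\lambda$ and $\nu$ be partitions, and put
$\nu^{(j)}=(\nu_j,\nu_{j+k},\nu_{j+2k},\dots)$ for $1\le j\le k$. Then
\[
S_\nu\text{ occurs in }(S_\lambda)^k
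\quad\Longleftrightarrow\quad
S_{k\lambda}\text{ occurs in }S_{\nu^{(1)}}\cdots S_{\nu^{(k)}}\,.
\]
\end{corollary}

\begin{proof}
Choose $n\ge2$ at least as large as the lengths of $\lambda$ and~$\nu$, and
take $a=\lambda$ and $c=\nu$. By Theorem~\ref{th:known}, the two sides are
equivalent to (c) and to~(f), respectively. Apply Theorem~\ref{th:main} and
Proposition~\ref{pr:d-e}.
\end{proof}

\begin{example}
Let $k=2$ and $\lambda=(2,1)$. The function $S_{42}$ occurs in
$S_{31}S_{11}$ but not in $S_5S_1$. Accordingly, $(S_{21})^2$ contains
$S_{3111}$ but not~$S_{51}$.
\end{example}

\section{Polygon spaces and the shift map}
\label{sec:shift}

From now on, $(a,c)$ is a fixed generic pair.

\subsection{Deforming products into sums}

The idea of joining the multiplicative problem to the additive one by a
one-parameter family is that of \cite{AMW} and~\cite{EL}. For generic data
we need only an elementary form of it.

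For $\tau\in[0,1]$ and $\mathbf X=(X_1,\dots,X_k)\in\OO_a^k$, set
\[
g_0=I,\qquad g_j=e^{\tau X_1}\cdots e^{\tau X_j},\qquad P_j=g_jg_j^*\,,
\]
and define
\[
\Phi_\tau(\mathbf X)=\frac1{2\tau}\log P_k\quad(\tau>0),\qquad
\Phi_0(\mathbf X)=X_1+\cdots+X_k\,.
\]
The matrix $\log P_k$ is real analytic in $(\tau,\mathbf X)$. It vanishes at
$\tau=0$, where its $\tau$-derivative is $2\sum X_j$. Hence
$\Phi_\tau(\mathbf X)$ is smooth on $[0,1]\times\OO_a^k$. Its values lie in
the affine space $\mathcal H$ of Hermitian matrices of trace~$k|a|$. The map
$\Phi_\tau$ is equivariant for the group $PU(n)$, which acts on tuples by
simultaneous conjugation. Define the \emph{polygon spaces}
\[
M_\tau=\Phi_\tau^{-1}(\OO_c),\qquad Y_\tau=M_\tau/PU(n).
\]
Thus $\mathbf X\in M_1$ means that $e^{X_1}\cdots e^{X_k}$ has singular
values $t=\exp c$. The set $M_0$ is nonempty by Theorem~\ref{th:known}.

\begin{lemma}
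\label{lem:scalar}
If $\mathbf X\in M_\tau$, then every matrix that commutes with
$X_1,\dots,X_k$ is scalar.
\end{lemma}

\begin{proof}
Otherwise an eigenspace $E$ of that matrix is a common invariant subspace
of the~$X_j$, of dimension $r$ with $0<r<n$. It is invariant
under~$\Phi_\tau(\mathbf X)$ as well, and
\[
\tr\bigl(\Phi_\tau(\mathbf X)|_E\bigr)=\sum_j\tr(X_j|_E).
\]
For $\tau>0$, this follows by computing $\det(P_k|_E)$. The identity has the
form $c_K=a_{I_1}+\cdots+a_{I_k}$, which Definition~\ref{def:generic}
excludes.
\end{proof}

\begin{lemma}
\label{lem:submersion}
The map $\Phi_\tau\colon\OO_a^k\to\mathcal H$ is a submersion at each point
of~$M_\tau$.
\end{lemma}

\begin{proof}
We use the trace form on Hermitian matrices. Let $\tau=0$, and let a
Hermitian matrix $N$ be orthogonal to the image of the differential. Then
$\tr(N[Z,X_j])=0$ for all $j$ and all skew-Hermitian~$Z$. So $N$ commutes
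with every~$X_j$, and is scalar by Lemma~\ref{lem:scalar}.

Let $\tau>0$. The logarithm is a diffeomorphism from positive definite
matrices to Hermitian matrices. It therefore suffices to show that a
Hermitian matrix $N$ orthogonal to the image of the differential of
$\mathbf X\mapsto P_k$ is a multiple of~$P_k^{-1}$. Put $T=P_kN$.

Fix $0\le j<k$ and a skew-Hermitian matrix~$Z$, and conjugate
$X_{j+1},\dots,X_k$ by~$e^{\varepsilon Z}$. This replaces $g_k$ by
$g_je^{\varepsilon Z}g_j^{-1}g_ke^{-\varepsilon Z}$. The derivative of $P_k$
at $\varepsilon=0$ is $Z'P_k+P_k(Z')^*$, where $Z'=g_jZg_j^{-1}$. Hence
\[
0=\tr\bigl(N(Z'P_k+P_k(Z')^*)\bigr)
=2\operatorname{Re}\tr(g_j^{-1}Tg_j\,Z).
\]
As $Z$ is arbitrary, $g_j^{-1}Tg_j$ is Hermitian. For $j=0$, this says that
$T$ is Hermitian; so $P_kN=NP_k$, and $T$ commutes with~$P_k$. For
$0<j<k$, it then says that $T$ commutes with~$P_j$.

Suppose that $T$ commutes with $g_{j-1}$, where $1\le j\le k$. Being
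Hermitian, $T$ commutes with $g_{j-1}^*$ too, hence with
$g_{j-1}^{-1}P_j(g_{j-1}^*)^{-1}=e^{2\tau X_j}$, hence with $X_j$
and~$g_j$. By induction, $T$ commutes with every~$X_j$. So $T$ is scalar,
by Lemma~\ref{lem:scalar}.
\end{proof}

\begin{corollary}
\label{cor:bundle}
The spaces $Y_\tau$ are closed manifolds, and they are the fibers of a
trivial smooth fiber bundle over $[0,1]$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:submersion}, the set
$M=\{(\tau,\mathbf X)\mid\mathbf X\in M_\tau\}$ is a compact manifold with
boundary $M_0\sqcup M_1$, and its projection to $[0,1]$ is a submersion.
By Lemma~\ref{lem:scalar}, $PU(n)$ acts freely on~$M$. Thus
$M/PU(n)\to[0,1]$ is a proper submersion, and Ehresmann's theorem applies.
\end{proof}

\subsection{Moving the first factor to the end}

A cyclic permutation of the terms does not change a sum, but a cyclic
permutation of the factors does change the singular values of a product.
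We correct for this by conjugating the factor that is moved. Take the polar
decomposition
\[
e^{\tau X_2}\cdots e^{\tau X_k}=QV,
\]
with $Q$ positive definite and $V$ unitary, and put
\begin{equation}
\label{eq:shift}
R_\tau(X_1,\dots,X_k)=(X_2,\dots,X_k,\,V^*X_1V).
\end{equation}
This is a matrix analogue of the commutor in a coboundary
category; compare~\cite{HK}.

\begin{lemma}
\label{lem:shift}
The map $R_\tau$ is $PU(n)$-equivariant, is jointly continuous in
$(\tau,\mathbf X)$, and carries $M_\tau$ into itself. Moreover,
$R_0(\mathbf X)=(X_2,\dots,X_k,X_1)$.
\end{lemma}

\begin{proof}
The polar decomposition of an invertible matrix is continuous and commutes
with unitary conjugation. For $\tau=0$ we have $V=I$, and the cyclic
permutation preserves~$M_0$. For $\tau>0$, the products $g_k$ attached to
$\mathbf X$ and to $R_\tau(\mathbf X)$ are
\[
e^{\tau X_1}QV\qquad\text{and}\qquad
QV\cdot V^*e^{\tau X_1}V=Qe^{\tau X_1}V .
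\]
They have the same singular values, because $Qe^{\tau X_1}$ is the adjoint
of~$e^{\tau X_1}Q$.
\end{proof}

Let $\rho_\tau\colon Y_\tau\to Y_\tau$ be the induced map, and let
\[
\Lambda(\rho_\tau)=\sum_i(-1)^i\tr\bigl(\rho_\tau^*\mid H^i(Y_\tau;\QQ)\bigr)
\]
be its Lefschetz number. The next statement is proved in
Section~\ref{sec:lefschetz}.

\begin{proposition}
\label{pr:lefschetz}
Condition \textnormal{(d)} holds for $(a,c)$, and $\Lambda(\rho_0)>0$.
\end{proposition}

\subsection{Proof of Proposition~\ref{pr:generic}}

In view of Proposition~\ref{pr:lefschetz}, only (a) has to be checked. A
trivialization of the bundle in Corollary~\ref{cor:bundle} turns the maps
$\rho_\tau$ into a homotopy of self-maps of~$Y_0$. Hence
$\Lambda(\rho_1)=\Lambda(\rho_0)\ne0$, and $\rho_1$ has a fixed point by the
Lefschetz fixed point theorem.

Let $\mathbf X\in M_1$ represent this point. By~\eqref{eq:shift}, there is a
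unitary matrix $U$ with $X_{j+1}=UX_jU^{-1}$ for $1\le j<k$. Put
$A=e^{X_1}U$. Then $A$ has singular values $s=\exp a$, and
\[
A^k=e^{X_1}\cdot Ue^{X_1}U^{-1}\cdots U^{k-1}e^{X_1}U^{-(k-1)}\cdot U^k
=e^{X_1}e^{X_2}\cdots e^{X_k}\,U^k
\]
has singular values~$t$. \qed

\section{The Lefschetz number of the cyclic permutation}
\label{sec:lefschetz}

The map $\rho_0$ is a diffeomorphism of $Y_0$ whose $k$th power is the
identity. For a diffeomorphism of finite order of a closed manifold, the
Lefschetz number is the Euler characteristic of the fixed point set:
\begin{equation}
\label{eq:euler}
\Lambda(\rho_0)=\chi(\Fix\rho_0).
\end{equation}
(Apply the Hopf trace formula to the barycentric subdivision of an invariant
triangulation~\cite{Il}.) We show that $\Fix\rho_0$ is nonempty and has no
rational cohomology in odd degrees.

We use two results from~\cite{Ki}. Let a compact connected Lie group $G$ act
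on a compact symplectic manifold $\mathcal F$ with moment map~$\mu$, and
assume that $G$ acts freely on~$\mu^{-1}(0)$.
\begin{itemize}
\item[(K1)] The natural map
$H_G^*(\mathcal F;\QQ)\to H^*(\mu^{-1}(0)/G;\QQ)$ is surjective.
\item[(K2)] Suppose that $\mathcal F$ is a smooth complex projective variety,
and that the symplectic form and $\mu$ come from an ample line bundle
linearized for the complexification~$G_\CC$. Then the geometric invariant
theory quotient $\mathcal F/\!/G_\CC$ is smooth, and the natural map
$\mu^{-1}(0)/G\to\mathcal F/\!/G_\CC$ is a homeomorphism.
\end{itemize}
As usual, we identify Hermitian matrices with the dual of the Lie algebra
of~$U(n)$. The moment map of $\OO_a$ is then the inclusion.

\subsection{Existence of a fixed point}

\begin{lemma}
\label{lem:nonempty}
The set $\Fix\rho_0$ is nonempty.
\end{lemma}

\begin{proof}
Multiplying $a$ and $c$ by the same positive integer does not change the
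pair $(Y_0,\rho_0)$, so assume that they are integral. Since they are
strictly decreasing,
\[
\mathcal F=\OO_a^k\times(-\OO_c)
\]
is a product of complete flag varieties. By the Borel--Weil construction, it
carries an ample $GL_n(\CC)$-linearized line bundle whose moment map $\mu$ is
the sum of the $k+1$ components. Scalars act trivially on this bundle
because $|c|=k|a|$. We have $\mu^{-1}(0)\cong M_0$, and $PU(n)$ acts freely
on it. By~(K2), $Y_0$ is identified with the nonempty smooth projective
variety $\mathcal F/\!/PGL_n(\CC)$.

The cyclic permutation of the first $k$ factors of $\mathcal F$ commutes with
the group action and preserves the linearized line bundle. Hence $\rho_0$ is
an automorphism of this variety.

The variety $Y_0$ is the image of an open subset of the rational
variety~$\mathcal F$, so it is irreducible and unirational. It therefore has
no nonzero holomorphic $q$-forms for $q>0$. By Hodge symmetry, its Dolbeault
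groups $H^{0,q}(Y_0)$ vanish for $q>0$, and
\[
\sum_q(-1)^q\tr\bigl(\rho_0^*\mid H^{0,q}(Y_0)\bigr)=1 .
\]
By the holomorphic Lefschetz formula~\cite{AB}, this sum would be $0$ if
$\rho_0$ had no fixed point.
\end{proof}

\subsection{The fixed point set}

Let $C=\diag(c_1,\dots,c_n)$, and let $\TT$ be the group of diagonal unitary
matrices. Let $\mathcal U$ be the finite set of $U\in\TT$ with $U^k=I$ and
first diagonal entry~$1$. For $U\in\mathcal U$, put
\[
N_U=\Bigl\{X\in\OO_a\ \Bigm|\ \sum_{j=0}^{k-1}U^jXU^{-j}=C\Bigr\}.
\]
This is a compact set, stable under conjugation by~$\TT$.

\begin{lemma}
\label{lem:fix}
The maps $X\mapsto(X,UXU^{-1},\dots,U^{k-1}XU^{-(k-1)})$ induce a
homeomorphism
\[
\bigsqcup_{U\in\mathcal U}N_U/\TT\ \longrightarrow\ \Fix\rho_0\,.
\]
\end{lemma}

\begin{proof}
The entries of $c$ are distinct, so the centralizer of $C$ in $U(n)$
is~$\TT$. Hence
\[
Y_0=\{\mathbf X\in\OO_a^k\mid X_1+\cdots+X_k=C\}/\TT .
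\]
The class of such a tuple is fixed by $\rho_0$ if and only if some
$U\in\TT$ satisfies $X_{j+1}=UX_jU^{-1}$ for all $j$ modulo~$k$. By
Lemma~\ref{lem:scalar}, this $U$ is unique once its first entry is
normalized to be~$1$. The matrix $U^k$ commutes with every~$X_j$, so it is
scalar, and hence equal to~$I$. Conjugating $\mathbf X$ by an element of
$\TT$ does not change~$U$. Thus the map in the lemma is a continuous
bijection between compact Hausdorff spaces.
\end{proof}

\begin{lemma}
\label{lem:even}
For each $U\in\mathcal U$, we have $H^i(N_U/\TT;\QQ)=0$ for all odd~$i$.
\end{lemma}

\begin{proof}
The centralizer $L$ of $U$ in $U(n)$ is a product of unitary groups, with
maximal torus~$\TT$. The map
\[
E(X)=\frac1k\sum_{j=0}^{k-1}U^jXU^{-j}
\]
is the orthogonal projection onto the Hermitian matrices that commute
with~$U$. It is therefore the moment map for the action of $L$ on~$\OO_a$.
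Let $\Omega\cong L/\TT$ be the $L$-orbit of $-C/k$, and put
$\mathcal F=\OO_a\times\Omega$. The map $\mu(X,X')=E(X)+X'$ takes traceless
values, so it is a moment map for the action on $\mathcal F$ of the
connected group $G=L/\{\text{scalars}\}$.

Every $G$-orbit in $\mu^{-1}(0)$ contains a point $(X,-C/k)$, and for such a
point the equation $\mu=0$ means that $X\in N_U$. It follows that
$\mu^{-1}(0)/G\cong N_U/\TT$. An element of $L$ that fixes $(X,-C/k)$ commutes
with $X$ and with~$U$, hence with all the matrices $U^jXU^{-j}$. It is
scalar by Lemma~\ref{lem:scalar}. So $G$ acts freely on~$\mu^{-1}(0)$.

The manifold $\mathcal F$ is a product of flag manifolds, so its cohomology
lies in even degrees. The same is true of the rational cohomology of the
simply connected space~$BG$. By the Serre spectral sequence, it is also true
of $H_G^*(\mathcal F;\QQ)$. Now apply~(K1).
\end{proof}

\subsection{Proof of Proposition~\ref{pr:lefschetz}}

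By Lemmas~\ref{lem:nonempty} and~\ref{lem:fix}, some $N_U$ is nonempty, and
this gives~(d). By Lemma~\ref{lem:even}, each nonempty $N_U/\TT$ has positive
Euler characteristic. Hence, by~\eqref{eq:euler},
\[
\Lambda(\rho_0)=\sum_{U\in\mathcal U}\chi(N_U/\TT)>0 .
\]
This proves Proposition~\ref{pr:lefschetz}, and completes the proof of
Theorem~\ref{th:main}. \qed

\end{document}
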